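\documentclass[leqno,twoside,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[Convergence of equilibria in the Kirchhoff regime]
{Convergence of equilibria \\ for elastic plates in the Kirchhoff regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

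\begin{abstract}
We consider equilibria $u^h$ of the nonlinear elastic energy of a thin
plate $\Omega\times(-h/2,h/2)$, compressible or incompressible, in the
bending scaling $I^h(u^h)\leq Ch^2$. We prove that the limiting isometric
immersion solves the Euler-Lagrange equation of Kirchhoff's functional
on every curved strip with free ends on which the scaled strains are
bounded in $L^\infty\cap W^{1,1}$. The bound on derivatives can be
replaced by convergence of the energies and a decay rate for the
membrane strain. In neither case is the scaled reaction to the isometry
constraint assumed to be bounded.
\end{abstract}

\maketitle

\section{Introduction and the main results}

In the bending regime, minimizers of the elastic energy of a thin plate
converge to minimizers of Kirchhoff's functional. The corresponding
question for equilibria was recorded as open in \cite{MS}. Here we give a
positive answer on the curved part of the plate, under a priori bounds
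on the strain.

\subsection{Elastic energy of thin plates}
Let $\Omega\subset\R^2$ be a bounded, simply connected Lipschitz domain.
For $O\subset\R^2$ we put $O^h=O\times(-h/2,h/2)$. Given
$f\in L^\infty(\Omega,\R^3)$, the elastic and the total energy of a
deformation $u$ of $\Omega^h$ are:
$$I^h(u)=\frac1h\int_{\Omega^h}W(\nabla u)~\dd x,\qquad
J^h(u)=I^h(u)-\frac1h\int_{\Omega^h}h^2f(x')\cdot u~\dd x .$$
We assume that $W:\R^{3\times3}\to[0,\infty]$ has the following properties:
\begin{itemize}
\item[(i)] {\em (frame invariance)} $W(RF)=W(F)$ for $R\in SO(3)$.
\item[(ii)] {\em (single well)} $W(\Id)=0$ and
$W(F)\geq c\,\mathrm{dist}^2(F,SO(3))$ with $c>0$.
\item[(iii)] {\em (regularity)} $W$ is $\mathcal C^1$ on $\{\det F>0\}$,
infinite elsewhere, and $\mathcal C^3$ near $SO(3)$.
\end{itemize}
We treat together the {\em compressible case}, and the
{\em incompressible case} in which deformations satisfy $\det\nabla u=1$.

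\subsection{Notation}
The indices $i,j,k$ range over $\{1,2\}$ and are summed when repeated;
$\epsilon_{ij}$ is the alternating symbol with $\epsilon_{12}=1$, and
$(\nabla X)_{ij}=\partial_jX_i$. For $F\in\R^{3\times3}$, $F''$ is the
principal $2\times2$ minor and $F_{tan}$ consists of the first two columns.
Functions on $O^h$ are also regarded as functions of $(x',z)\in O^1$, with
$z=x_3/h$, and $\av{g}=\int_{-1/2}^{1/2}g~\dd z$. For one-forms
$\alpha=\alpha_j\dd x_j$, $\beta=\beta_j\dd x_j$ with values in $\R$ or
$\R^3$, we set $\alpha\wedge\beta=\epsilon_{jk}\alpha_j\cdot\beta_k$ and
$\dd\alpha=\epsilon_{jk}\partial_j\alpha_k$. The constants $c,C>0$ and
the pointwise bounds $O(\cdot)$ are uniform in $h$.

\subsection{The limiting energy}
Assume that:
\begin{equation}\label{en}
I^h(u^h)\leq Ch^2 .
\end{equation}
By \cite[Theorem 4.1]{FJM}, after translating and passing to a subsequence:
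\begin{equation}\label{comp}
y^h:=\av{u^h}\to y \ \mbox{ in } W^{1,2}(\Omega),\qquad
\nabla u^h\to R=[R_1,R_2,n]\ \mbox{ in } L^2(\Omega^1),
\end{equation}
where $y\in W^{2,2}(\Omega,\R^3)$ is an isometric immersion,
$R_i=\partial_iy$ and $n=R_1\times R_2$. Its second fundamental form
$\Pi=n\cdot\nabla^2y$ satisfies $\partial_jR_i=\Pi_{ij}n$ and
$\partial_jn=-\Pi_{ij}R_i$. The $\Gamma$-limit of $h^{-2}J^h$ is
Kirchhoff's functional on such immersions \cite{FJM,CD}:
\begin{equation}\label{Kir}
\mathcal J(y)=\frac1{24}\int_\Omega\cQ_2(\Pi)~\dd x'-\int_\Omega f\cdot y~\dd x'.
\end{equation}
Here $\cQ_3(F)=D^2W(\Id)(F,F)$, and $\cQ_2(H)$ is the minimum of
$\cQ_3(F)$ over all $F$ with $F''=H$, subject to $\Tr F=0$ in the
incompressible case. Both forms depend only on the symmetric part of the
argument and are positive definite on symmetric matrices. We denote the
associated symmetric operators by $\cL_3,\cL_2$, and write:
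$$\cM=\tfrac1{12}\cL_2\Pi,\qquad w=\tfrac12\cM:\Pi=\tfrac1{24}\cQ_2(\Pi).$$

\subsection{Critical points and curved strips}
Let $\Gamma\subset\partial\Omega$ be either empty or a nondegenerate
closed arc. The plate may be held in any way over $\Gamma$, and the rest
of its boundary is free. We call $u^h\in W^{1,2}(\Omega^h,\R^3)$ an
{\em equilibrium} if the stress
$T^h=DW(\nabla u^h)-\pi^h\,\mathrm{cof}\nabla u^h$ is in $L^2(\Omega^h)$ and:
\begin{equation}\label{Eq}
\int_{\Omega^h}T^h:\nabla\varphi~\dd x=h^2\int_{\Omega^h}f\cdot\varphi~\dd x
\end{equation}
for all $\varphi\in W^{1,2}(\Omega^h,\R^3)$ vanishing near $\Gamma^h$.
In the compressible case $\pi^h=0$. In the incompressible case $\pi^h$ is
a pressure; for $\Gamma=\emptyset$, composing divergence-free fields with
$u^h$ in \eqref{Eq} gives the equilibrium condition of \cite{LL}.

A flat $W^{2,2}$ surface is ruled away from its planar pieces
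\cite{P,MP05}. We work on the following regions.

\begin{definition}\label{strip}
An open set $U\subset\Omega$ is a {\em curved strip} of $y$ if, after a
rotation of $\R^2$, it is the image of
$\{(s,t);~t\in I,\ s_-(t)<s<s_+(t)\}$ under a bi-Lipschitz map:
$$(s,t)\mapsto(s,\phi(s,t)),\qquad\phi(s,t)=\phi_0(t)+s\phi_1(t),$$
where $I$ is a bounded open interval, $\phi_0,\phi_1,s_\pm$ are Lipschitz,
$s_+-s_-\geq c$, and:
\begin{itemize}
\item[(a)] $\Pi=m\otimes\nabla t$ in $U$, where $m=(-\phi_1(t),1)$.
\item[(b)] For $t\in\bar I$ the open segments $\{t=const\}$, called
{\em rulings}, lie in $\Omega$. Their endpoints form two compact arcs in a
$\mathcal C^2$ portion of $\partial\Omega\setminus\Gamma$, which meet the
rulings transversally.
\end{itemize}
\end{definition}

We denote the union of the two arcs by $\Sigma$, the outer normal on
$\Sigma$ by $\nu$, and put $\tau=(1,\phi_1(t))$. Note that
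$\nabla t=m/\partial_t\phi$, that $R$ depends only on $t$ in $U$, and that
$\frac{\dd n}{\dd t}=-R_{tan}m$.

Condition (a) only normalizes the label $t$. Indeed, take a ruling in
the direction $e_1$ whose endpoints are as in (b), and near which
$\Tr\Pi$ has one sign and $c\leq|\Tr\Pi|\leq C$. Solving $\nabla t=\Pi e_2$
exhibits a neighbourhood of this ruling as a curved strip.

An {\em admissible bending} of $U$ is a field $V\in W^{2,2}(\Omega,\R^3)$
which vanishes near $\Gamma$ and satisfies:
$$\sym\big((\nabla y)^T\nabla V\big)=0\ \mbox{ in }\Omega,\qquad
n\cdot\nabla^2V=0\ \mbox{ outside }\{x'\in U;~t\in I'\}$$
for some $I'\Subset I$. Thus $V$ bends the strip, possibly turning its
rulings, and moves the rest of the plate rigidly. The first variation of
\eqref{Kir} in the direction $V$ vanishes precisely when:
\begin{equation}\label{EL}
\frac1{12}\int_\Omega\cL_2\Pi:(n\cdot\nabla^2V)~\dd x'=\int_\Omega f\cdot V~\dd x'.
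\end{equation}

\subsection{The main results}
The bound \eqref{en} implies that $\nabla u^h$ is $O(h)$-close in $L^2$ to
a rotation field with bounded $W^{1,2}$ norm \cite{FJM}. We assume the
uniform version of this property on the strip: there are
$R^h=[R^h_1,R_2^h,n^h]\in W^{1,\infty}(U,SO(3))$ with:
\begin{equation}\label{unif}
u^h\in W^{2,2}(U^h),\qquad|\nabla u^h-R^h|+|\pi^h|\leq Ch\ \mbox{ in }U^h,
\qquad|\nabla R^h|\leq C\ \mbox{ in }U.
\end{equation}
No bound on the $W^{2,2}$ norms is required. The scaled strain is:
$$G^h=\frac1h\big((R^h)^T\nabla u^h-\Id\big)\in L^\infty(U^1,\R^{3\times3}).$$

\begin{theorem}\label{th1}
Let $u^h$ be equilibria satisfying \eqref{en} and \eqref{comp}, and let
$U$ be a curved strip of $y$ on which \eqref{unif} holds. Assume that $G^h$
is bounded in $W^{1,1}(U^1)$. Then:
\begin{itemize}
\item[(i)] The energies converge on the strip:
\begin{equation}\label{enconv}
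\lim_{h\to0}\frac1{h^3}\int_{U^h}W(\nabla u^h)~\dd x=\frac1{24}\int_U\cQ_2(\Pi)~\dd x'.
\end{equation}
\item[(ii)] $y\in\mathcal C^{2,1}(\bar U,\R^3)$.
\item[(iii)] The Euler-Lagrange equation \eqref{EL} holds for every
admissible bending $V$ of $U$.
\end{itemize}
\end{theorem}

The second result requires no bound on the derivatives of the strain.

\begin{theorem}\label{th2}
Let $u^h$ be equilibria satisfying \eqref{en} and \eqref{comp}, and let
$U$ be a curved strip of $y$ on which \eqref{unif} holds. Assume
\eqref{enconv} and, for some $\gamma>6/5$:
\begin{equation}\label{rate}
\big\|\av{(\nabla u^h)^T\nabla u^h-\Id}\big\|_{L^2(U)}+\|\av{\pi^h}\|_{L^2(U)}\leq Ch^\gamma.
\end{equation}
Then the assertions (ii) and (iii) of Theorem \ref{th1} hold.
\end{theorem}

By \eqref{enconv} alone, the left hand side of \eqref{rate} is $o(h)$; see
Lemma \ref{limits}. The hypotheses are designed to allow for the boundary
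layer which formal asymptotics predicts along a free edge \cite{FW}. It
has width $h^{1/2}$, and in it the scaled strain changes by an amount of
order one. Such a layer has bounded variation and gives $\gamma=5/4$. It
also makes the membrane stress, scaled like the load, as large as
$h^{-3/4}$ in $L^2$. One should therefore not assume this stress, which is
the reaction to the isometry constraint, to be bounded.

Both theorems are conditional. We do not prove that their hypotheses
hold along a given branch of equilibria, nor that they are optimal. We
assert nothing about planar pieces of $y$, or about rulings on which $\Pi$
vanishes.

\subsection{Relation to other works}
Convergence of equilibria in the bending regime is known for planar beams
\cite{MMS} and for rods \cite{MM}. For plates it was proved in the von
K\'arm\'an regime $I^h\leq Ch^4$ by M\"uller and Pakzad \cite{MP08}. That
result was extended to shells in \cite{L}, to physical growth conditions
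in \cite{MS}, and to incompressible plates by Lewicka and Li \cite{LL},
whose paper is our starting point. To our knowledge, Theorems \ref{th1} and
\ref{th2} are the first results of this kind for Kirchhoff's plate theory.

The limiting problem was studied by Hornung \cite{H1,H2,H3}. He derived
the Euler-Lagrange equations and the regularity of minimizers on the
non-planar part, and described stationarity through infinitesimal bendings.
The convexity argument in section \ref{secEL} is in the spirit of
\cite{H1}. Uniform bounds on the strain are the basic hypothesis of John's
shell estimates \cite{J} and of Mielke's analysis of strips \cite{Mi}.
Convergence of energies is a familiar hypothesis for passing to the limit
in first variations \cite{LM}.

The difficulty specific to our regime is the following. The scaled membrane
stress is a priori of order $1/h$, while an infinitesimal bending of $y$ is
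a bending of $y^h$ only up to an error with no known rate. A fixed test
field is thus of no use. We take instead test fields which are functions
of the position and of the normal of the deformed plate. They are modelled
on the classical fact that contact transformations carrying planes to
planes preserve developable surfaces. The unbounded terms then cancel
between the balance of moments and Eshelby's configurational balance
(see \cite{B}). We write both by means of the stress functions of shell
theory \cite{G}. What remains is a cubic expression in the membrane strain,
the stress functions and the gradient of curvature, which tends to zero
under either set of hypotheses.

\section{The equilibrium equation \eqref{Eq}}

From now on the hypotheses of one of the two theorems are in force. By
\eqref{comp} and \eqref{unif}, $R^h\to R$ and $y^h\to y$,
$\nabla y^h\to\nabla y$ uniformly in $U$. The fields $G^h$, $p^h=\pi^h/h$
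and $E^h=h^{-1}(R^h)^TT^h$ are bounded in $L^\infty(U^1)$. Frame invariance
and Taylor's formula give:
\begin{equation}\label{taylor}
E^h=\cL_3G^h-p^h\Id+O(h),\qquad h^{-2}W(\nabla u^h)=\tfrac12\cQ_3(G^h)+O(h),
\end{equation}
and $\Tr G^h=O(h)$ in the incompressible case. Put
$\nabla^h\varphi=[h\partial_1\varphi,h\partial_2\varphi,\partial_z\varphi]$.
Testing \eqref{Eq} with $R^h\varphi$, where $\varphi\in W^{1,2}(U^1,\R^3)$
vanishes for $x'$ near $\partial U$, we get:
\begin{equation}\label{loc}
\Big|\int_{U^1}E^h:\nabla^h\varphi\Big|\leq Ch\|\varphi\|_{L^1(U^1)}.
\end{equation}

Define the resultant forces and moments:
$$N^h_j=h^{-2}\av{T^he_j}\in L^2(\Omega,\R^3),\qquad
M^h_j=h^{-2}\av{(u^h-y^h)\times T^he_j}\in L^{3/2}(\Omega,\R^3).$$
Since $u^h-y^h=hzn^h+O(h^2)$ in $U^1$, we have in $U$:
\begin{equation}\label{NM}
N_j^h=h^{-1}R^h\av{E^h}e_j,\qquad M^h_j=n^h\times R^h\av{zE^h}e_j+O(h).
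\end{equation}
Test \eqref{Eq} with $v+\omega\times(u^h-y^h)$, where $v(x'),\omega(x')$ are
smooth and vanish near $\Gamma$. As $T^h(\nabla u^h)^T$ is symmetric:
\begin{equation}\label{res}
\int_\Omega N^h_j\cdot(\partial_jv-\omega\times\partial_jy^h)+M_j^h\cdot\partial_j\omega=\int_\Omega f\cdot v.
\end{equation}

\begin{lemma}\label{pot}
There are $\mathring N_j,\mathring M_j\in W^{1,4}(\Omega,\R^3)$,
$\mathring M^h_j\to\mathring M_j$ in $W^{1,2}(\Omega,\R^3)$, and
$\Psi^h,\Theta^h\in W^{1,3/2}(\Omega,\R^3)$, all vanishing on
$\partial\Omega\setminus\Gamma$, such that:
\begin{equation}\label{part}
-\partial_j\mathring N_j=f,\qquad-\partial_j\mathring M_j=R_j\times\mathring N_j,
\end{equation}
\begin{equation}\label{stressf}
N^h_j-\mathring N_j=\epsilon_{jk}\partial_k\Psi^h,\qquad
M^h_j-\mathring M^h_j=\epsilon_{jk}\big(\partial_k\Theta^h-\Psi^h\times\partial_ky^h\big).
\end{equation}
Moreover, for $q=2,4$:
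\begin{equation}\label{potbd}
\|\Psi^h\|_{W^{1,q}(U)}+\|\Theta^h\|_{W^{1,q}(U)}\leq C\big(1+\|N^h\|_{L^q(U)}\big).
\end{equation}
\end{lemma}
\begin{proof}
Bogovski\u\i's operator \cite[Section III.3]{Ga} provides a linear right
inverse $\mathcal B$ of $-\dv$, bounded from $L^q(\Omega)$ to
$W^{1,q}(\Omega)$ for $1<q<\infty$, whose values vanish on
$\partial\Omega\setminus\Gamma$. If $\Gamma=\emptyset$, it acts on
functions with zero mean. Otherwise it acts on all functions: enlarge
$\Omega$ across $\Gamma$ and extend the datum so that its mean is zero. Put:
$$\mathring N=\mathcal Bf,\qquad\mathring M^h=\mathcal B(\partial_jy^h\times\mathring N_j),
\qquad\mathring M=\mathcal B(R_j\times\mathring N_j).$$
When $\Gamma=\emptyset$, the three data have zero mean, because \eqref{Eq}
yields $\int f=\int y^h\times f=0$. Since $\mathring N$ is bounded,
\eqref{comp} gives $\mathring M^h\to\mathring M$.

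The pair $(\mathring N,\mathring M^h)$ also solves \eqref{res}. Hence
$N^h-\mathring N$ is divergence-free, with zero normal trace on the
connected set $\partial\Omega\setminus\Gamma$. It therefore has a potential
$\Psi^h\in W^{1,2}(\Omega)$ vanishing on that set. Next, as
$\Psi^h\times\omega\in W^{1,2}_0(\Omega)$:
$$\int_\Omega(M^h_j-\mathring M_j^h)\cdot\partial_j\omega
=\int_\Omega\epsilon_{jk}\partial_k\Psi^h\cdot(\omega\times\partial_jy^h)
=-\int_\Omega\epsilon_{jk}(\Psi^h\times\partial_ky^h)\cdot\partial_j\omega,$$
and $\Theta^h$ is obtained in the same way. Finally, \eqref{potbd} follows
from \eqref{NM}, \eqref{stressf} and the Poincar\'e inequality for
functions vanishing on $\Sigma$.
\end{proof}

The configurational balance involves two more quantities, both bounded in
$L^\infty(U)$:
$$w^h=h^{-2}\av{W(\nabla u^h)},\qquad
B^h_{ij}=h^{-2}\av{T^he_j\cdot\partial_i(u^h-y^h)}=\av{E^he_j\cdot(G^h-\av{G^h})e_i}.$$
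Since $w^h\in W^{1,2}(U)$, its trace on $\Sigma$ is uniformly bounded as well.

\begin{lemma}
If $X:U\to\R^2$ is Lipschitz and vanishes near the two extreme rulings, then:
\begin{equation}\label{esh}
\int_U\big(N_j^h\cdot\partial_iy^h+B^h_{ij}-w^h\delta_{ij}\big)\partial_jX_i
+\int_\Sigma w^hX\cdot\nu=\int_UX_i\,f\cdot\partial_iy^h.
\end{equation}
\end{lemma}
\begin{proof}
Test \eqref{Eq} with $X_i\partial_iu^h$, extended by zero. We have
$T^h:\nabla\partial_iu^h=\partial_iW(\nabla u^h)$, because the pressure
multiplies $\partial_i\det\nabla u^h=0$. It remains to integrate this term
by parts.
\end{proof}

We also record the structure of infinitesimal bendings of $y$.

\begin{lemma}\label{bend}
Let $O=\Omega$ or $O=U$. Assume that $\omega\in W^{1,1}(O,\R^3)$ and
$\partial_jV=\omega\times R_j$ for some $V\in W^{2,2}(O,\R^3)$. Then, with
$P=n\cdot\nabla^2V$:
$$\partial_j\omega=P_{ij}\,R_i\times n\quad\mbox{in }O.$$
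In $U$, the field $P$ is curl-free, $P\tau\cdot\tau=0$, and
$\partial_s\omega$ is parallel to $\partial_sy$.
\end{lemma}
\begin{proof}
We have $\partial_{ij}V=\partial_j\omega\times R_i+\Pi_{ij}\,\omega\times n$.
Hence $P_{ij}=\partial_j\omega\cdot(R_i\times n)$ and
$\partial_1\omega\times R_2=\partial_2\omega\times R_1$. The tangential
components of the last identity give $n\cdot\partial_j\omega=0$, which
proves the formula. In $U$, the frame $R$ is Lipschitz and
$\partial_k(R_i\times n)$ is parallel to $n$, so $P$ is curl-free. Also
$0=\dd(n\cdot\dd\omega)=\dd n\wedge\dd\omega$, so that
$\partial_s\omega\perp\frac{\dd n}{\dd t}=-R_{tan}m$. Being tangent,
$\partial_s\omega=(R_{tan}P\tau)\times n$ is parallel to
$R_{tan}\tau=\partial_sy$. This means that $P\tau\cdot\tau=0$.
\end{proof}

\section{Identification of the limiting strain and stress}

Let $F\in\R^{3\times3}$, $p\in\R$ and $E=\cL_3F-p\,\Id$, where $p=0$ in the
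compressible case. Suppose that $Ee_3=0$ and, in the incompressible case,
that $\Tr F=0$. These are the optimality conditions in the definition of
$\cQ_2(F'')$. Consequently (compare \cite[Lemma 4.1]{LL}):
\begin{equation}\label{alg}
\cQ_3(F)=\cQ_2(F''),\qquad E''=\cL_2F''.
\end{equation}
By linearity, for general $(F,p)$ the difference $E''-\cL_2F''$ is a linear
function of $Ee_3$ and, in the incompressible case, of $\Tr F$.

\begin{lemma}\label{limits}
The convergence \eqref{enconv} holds. Moreover, strongly in $L^2$:
$$\sym(G^h)''\to-z\Pi,\qquad hN^h\to0,\qquad
M_j^h\to\cM_{ij}\,R_i\times n,\qquad w^h\to w,$$
and $B^h\rightharpoonup\Pi\cM$ weakly in $L^2(U)$.
\end{lemma}
\begin{proof}
{\bf 1.} Along a subsequence, $G^h,p^h,E^h$ converge weakly-$*$ in
$L^\infty(U^1)$ to $G$, $p$ and $E=\cL_3G-p\,\Id$. By \eqref{loc},
$Ee_3=0$, so \eqref{alg} applies to $G$. Passing to the limit in the identity
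$\partial_z(R^hG^he_j)=\partial_j(n^h+hR^hG^he_3)$, we obtain:
$$G''=\av{G''}-z\Pi,\qquad
\int_{U^1}\cQ_3(G)=\int_U\cQ_2(\av{G''})+\frac1{12}\int_U\cQ_2(\Pi).$$
In the setting of Theorem \ref{th2}, \eqref{enconv} and \eqref{taylor} now
imply that $\sym\av{G''}=0$ and that $\sym G^h\to\sym G$ strongly in $L^2$.

\medskip

{\bf 2.} We reach the same conclusion in the setting of Theorem \ref{th1}.
The strong convergence follows from the compact embedding of $W^{1,1}$ in
$L^1$ and the uniform bound. By \eqref{NM}, \eqref{stressf} and
\eqref{potbd}, a subsequence of $(h\Psi^h,h\Theta^h)$ converges weakly in
$W^{1,4}(U)$ to some $(\omega,\theta)$ with:
$$\partial_j\theta=\omega\times R_j,\qquad\epsilon_{jk}\partial_k\omega=R\av{E}e_j,
\qquad\omega=\theta=0\ \mbox{ on }\Sigma.$$
Since $\partial_sy$ depends only on $t$, Lemma \ref{bend} shows that
$\partial_s\theta=\omega\times\partial_sy$ is constant on the rulings. It
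vanishes at their ends. Hence $\theta=0$, and then $\omega=0$. Thus
$\cL_2\av{G''}=\av{E''}=0$, so that $\sym\av{G''}=0$.

\medskip

{\bf 3.} In the incompressible case we claim that $p^h\to p$ in $L^2$. Let
$O_h$ be the union of the closed squares of the grid $h\mathbb Z^2$ which
lie in $U$, and put $q=(p^h-p)1_{O_h}$. In the variables $(x'/h,z)$, the
cell over each square is a unit cube. There the equation $\dv\varphi=q$ can
be solved with $\varphi=0$ on the four lateral faces. This produces
$\varphi$ with:
$$\Tr\nabla^h\varphi=q,\qquad\|\varphi\|_{L^2}+\|\nabla^h\varphi\|_{L^2}\leq C\|q\|_{L^2}.$$
By \eqref{taylor}, \eqref{loc} and $Ee_3=0$:
$$\|q\|_{L^2}^2\leq C\big(h+\|\sym(G^h-G)\|_{L^2}\big)\|q\|_{L^2}
+\Big|h\int_{U^1}Ee_j\cdot\partial_j\varphi\Big|.$$
Approximating $E$ in $L^2$ by smooth fields and integrating by parts, we
see that the last term is $o(1)\|q\|_{L^2}$. As $|U\setminus O_h|\to0$, the
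claim follows.

\medskip

{\bf 4.} We have shown that $E^h\to E$ strongly in $L^2$, where
$E''=-z\cL_2\Pi$ and all other entries of $E$ vanish. The assertions now
follow from \eqref{taylor}, \eqref{NM}, \eqref{alg} and the formula for
$B^h$. Their limits do not depend on the subsequence.
\end{proof}

\section{A regularized frame}

In the first two lemmas we omit the index $h$. For distributions on $U$ we
write $g\simeq g'$ when:
$$g-g'=h\,\dv g_1+hg_0\qquad\mbox{with }g_0,g_1=O(1).$$
This relation is preserved under multiplication by functions which are
bounded in $W^{1,\infty}(U)$, such as the entries of $R=R^h$.

\begin{lemma}\label{weak}
The bounded fields $\kappa_{ij}=n\cdot\partial_jR_i$ and
$H_{ij}=M_j\cdot(n\times R_i)$ satisfy:
\begin{equation}\label{kin}
\partial_{ij}y\simeq\kappa_{ij}n,\qquad\kappa\simeq\sym\kappa\simeq-12\sym\av{zG''},
\end{equation}
where one can take $|\nabla g_1|\leq C(1+\av{|\nabla G|})$. Moreover:
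\begin{equation}\label{sys}
H\simeq-\tfrac1{12}\cL_2\kappa,\qquad
\partial_{ij}H_{ij}=O(1+|N|)+\dv O(1),\qquad
\epsilon_{jk}\partial_j\kappa_{ik}=O(1).
\end{equation}
\end{lemma}
\begin{proof}
Since $\partial_iy=R_i+hR\av Ge_i$, we have
$\partial_{ij}y\simeq\partial_jR_i$. The expression $R_k\cdot\partial_jR_i$
is skew in $(k,i)$ and, up to $\simeq$, symmetric in $(i,j)$. Hence it is
$\simeq0$, and the first two relations in \eqref{kin} follow.
Differentiating the identity $\av{zu}=\av{\frac12(\frac14-z^2)\partial_zu}$
gives:
$$R\av{zG}e_j=\tfrac1{12}\partial_jn+h\,\partial_j\Big(R\av{\tfrac12(\tfrac14-z^2)G}e_3\Big),$$
so $\av{zG''}\simeq-\kappa/12$. In all these relations $g_1$ is a sum of
moments of $G$ multiplied by polynomials in $R$. This proves the bound on
$\nabla g_1$.

Taking $\varphi=\frac12z^2\varphi_0(x')$ in \eqref{loc}, we get
$\av{zE}e_3\simeq0$. By \eqref{NM}, \eqref{taylor} and the remark after
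\eqref{alg}, it follows that $H\simeq\av{zE''}\simeq\cL_2\av{zG''}$. This is
the first relation in \eqref{sys}. By \eqref{res},
$\partial_jM_j=-\partial_jy\times N_j$ and $\partial_jN_j=-f$. As
$\partial_jy=R_j+O(h)$ and $N=O(1/h)$, we obtain:
$$\partial_jH_{ij}=n\cdot N_i+O(1),\qquad\partial_i(n\cdot N_i)=\partial_in\cdot N_i-n\cdot f,$$
which yields the second relation. Finally,
$\epsilon_{jk}\partial_j\kappa_{ik}=\dd n\wedge\dd R_i$ is bounded.
\end{proof}

Let $d=\mathrm{dist}(\cdot,\partial U)$. We fix two scales $\ell\leq\rho$:
$$\ell=\rho=h\quad\mbox{for Theorem \ref{th1}},\qquad\qquad
\ell=h^{3/5},\ \ \rho=h^{8/15}\quad\mbox{for Theorem \ref{th2}}.$$
For $r=1,3,4$, let $\chi_r$ be a smooth cut-off which equals $0$ on
$\{d\leq r\rho\}$ and $1$ on $\{d\geq(r+1)\rho\}$, with
$\rho|\nabla\chi_r|+\rho^2|\nabla^2\chi_r|\leq C$. Put
$\Phi_h=1+\|N^h\|_{L^2(U)}$. By Lemma \ref{limits}, $h\Phi_h\to0$. In the
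setting of Theorem \ref{th2} we may assume $\gamma\leq2$, and then
\eqref{rate}, \eqref{taylor} and \eqref{NM} give:
\begin{equation}\label{Phi}
\Phi_h\leq Ch^{\gamma-2}=o(h^{-4/5}).
\end{equation}

\begin{lemma}\label{ell}
In the setting of Theorem \ref{th2}, let $\Lambda=h^{-2/5}$. Then on
$\{d>2\rho\}$:
$$\nabla^2y=g_2+h\,\dv g_1+hg_0,\qquad
\|\nabla g_2\|_{L^2}\leq C\Lambda,\quad\|g_1\|_{L^2}+\|g_0\|_{L^2}\leq C.$$
\end{lemma}
\begin{proof}
Let $\mathsf k=\chi_1\kappa$, extended by zero to $\R^2$. For
$A\in\mathbb C^{2\times2}$ and $\xi\in\R^2\setminus\{0\}$ we have:
\begin{equation}\label{symb}
|A|\leq C\Big(|A_{12}-A_{21}|+|\xi|^{-1}|A\xi^\perp|+|\xi|^{-2}|\cL_2A:\xi\otimes\xi|\Big).
\end{equation}
Indeed, if the first two terms on the right vanish, then $A$ is a multiple
of $\xi\otimes\xi$, and $\cQ_2(\xi\otimes\xi)>0$.

Note that $\rho^{-3/2}=\Lambda^2$ and $\rho^{-1/2}\leq\Lambda$. By
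\eqref{sys} and \eqref{Phi}, $\mathrm{curl}\,\mathsf k$ has $L^2$ norm at
most $C\Lambda$, and:
$$\partial_{ij}(\chi_1H_{ij})=a_0+\dv a_1,\qquad
\|a_0\|_{L^2}\leq C\Lambda^2,\quad\|a_1\|_{L^2}\leq C\Lambda.$$
By \eqref{kin} and \eqref{sys}, both $\mathsf k_{12}-\mathsf k_{21}$ and
$\cL_2\mathsf k+12\chi_1H$ have the form $h\,\dv b_1+hb_0$, with
$\|b_1\|_{L^2}\leq C$ and $\|b_0\|_{L^2}\leq C\Lambda$. We apply
\eqref{symb} to the Fourier transform of $\mathsf k$ where
$|\xi|\geq\Lambda$, and use $\|\mathsf k\|_{L^2}\leq C$ where
$|\xi|\leq\Lambda$. The result is:
$$|\hat{\mathsf k}(\xi)|\leq\big(\Lambda|\xi|^{-1}+h|\xi|\big)\Upsilon(\xi),
\qquad\|\Upsilon\|_{L^2}\leq C.$$
Splitting at $|\xi|^2=\Lambda/h$, we find
$\mathsf k=\mathsf k^1+h\,\dv\mathsf k^2$ with
$\|\mathsf k^1\|_{W^{1,2}}\leq C\Lambda$ and $\|\mathsf k^2\|_{L^2}\leq C$.
The lemma follows from $\partial_{ij}y\simeq\kappa_{ij}n$, with
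$g_2=\mathsf k^1n$.
\end{proof}

\begin{lemma}\label{frame}
There are rotation fields
$\tilde R^h=[\tilde R^h_1,\tilde R_2^h,\tilde n^h]$ on $U$ such that:
\begin{itemize}
\item[(i)] $|\nabla\tilde R^h|\leq C$ and $\tilde R^h\to R$ in
$W^{1,2}(U)$. In particular
$\vartheta^h:=\tilde R_2^h\cdot\dd\tilde R^h_1\to0$ in $L^2(U)$.
\item[(ii)] $\Phi_h\|\nabla y^h-\tilde R^h_{tan}\|_{L^2(U)}\to0$.
\item[(iii)] Let $\eta$ be a Lipschitz function vanishing on the extreme
rulings, and let $\Xi^h$ be a component of $\eta\Psi^h$ or of
$\eta\Theta^h$. Then, for every smooth function $g$:
$$\lim_{h\to0}\int_U\Xi^h\,g(y^h,\tilde R^h,\nabla\tilde R^h)\,\vartheta^h_k=0.$$
\end{itemize}
\end{lemma}
\begin{proof}
{\bf 1.} Let $\varrho$ be a radial mollifier supported in the unit disc,
and put $\bar y=\varrho_\ell*y^h$ on $\{d>\ell\}$. By \eqref{unif},
$|\nabla\bar y-R^h_{tan}|\leq C\ell$ and $|\nabla^2\bar y|\leq C$. For
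$A\in\R^{3\times2}$ of rank two, let $\mathcal R(A)$ be the rotation whose
first two columns are $A(A^TA)^{-1/2}$. Define:
$$\tilde R^h=\mathcal R\big(\chi_3\nabla\bar y+(1-\chi_3)R^h_{tan}\big).$$
Then $|\nabla\tilde R^h|\leq C$ and
$|\nabla y^h-\tilde R^h_{tan}|\leq C\ell$. By \eqref{kin}:
\begin{equation}\label{hess}
\nabla^2\bar y=\varrho_\ell*\big(-12\sym\av{z(G^h)''}\,n^h+h\,\dv g_1+hg_0\big).
\end{equation}
The term $h\varrho_\ell*\dv g_1$ is $O(h/\ell)$ for Theorem \ref{th2}, and
its $L^1$ norm is at most $Ch$ for Theorem \ref{th1}. Lemma \ref{limits}
thus gives $\nabla^2\bar y\to\Pi n=\nabla^2y$ in $L^1_{loc}(U)$. Together
with the uniform bound, this proves (i).

On $\{d>4\rho\}$ put $\sigma_j=\partial_j\bar y-\tilde R^h_j$. Since
$\nabla y^h$ oscillates by $O(\ell)$ on discs of radius $\ell$, and differs
from $(\nabla u^h)_{tan}$ by $O(h)$, we have:
\begin{equation}\label{sig}
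|\sigma|\leq C\big|(\nabla\bar y)^T\nabla\bar y-\Id\big|
\leq C\Big(\varrho_\ell*\big|\av{(\nabla u^h)^T\nabla u^h-\Id}\big|+\ell^2\Big)\leq Ch.
\end{equation}
Also, $\partial_1\sigma_2-\partial_2\sigma_1=\partial_2\tilde R^h_1-\partial_1\tilde R^h_2$,
and therefore:
\begin{equation}\label{curl}
\vartheta^h_k=\tilde R^h_k\cdot(\partial_1\sigma_2-\partial_2\sigma_1).
\end{equation}

\medskip

{\bf 2.} We reduce (iii) to a single estimate. We have
$\Xi^h\in W^{1,4}_0(U)$, so \eqref{potbd} and Hardy's inequality yield
$\|\nabla\Xi^h\|_{L^2}+\|\Xi^h/d\|_{L^2}\leq C\Phi_h$. Split the integral in
(iii) by means of $\chi_4$. The part with $1-\chi_4$ is bounded by
$C\rho^{3/2}\Phi_h$, which tends to $0$ in both settings. In the part with
$\chi_4$ we use \eqref{curl} and integrate by parts. As
$|\nabla\chi_4|\leq C/d$, this part is bounded by:
$$Ch\Phi_h+C\mathcal F_h,\qquad
\mathcal F_h=\int_{\{d>4\rho\}}|\sigma|\,|\Xi^h|\,|\nabla^3\bar y|.$$
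It remains to prove (ii) and that $\mathcal F_h\to0$.

\medskip

{\bf 3.} Consider the setting of Theorem \ref{th1}. Here (ii) follows from
$\ell\Phi_h=h\Phi_h\to0$. By \eqref{hess} and the bound on $\nabla g_1$ in
Lemma \ref{weak}, $\nabla^3\bar y$ is bounded in $L^1$. Since $hN^h$ is
bounded and tends to $0$ in $L^2$, we get from \eqref{potbd}:
$$\mathcal F_h\leq Ch\|\Xi^h\|_{L^\infty}\leq Ch\big(1+\|N^h\|_{L^4}\big)\to0.$$

\medskip

{\bf 4.} Consider the setting of Theorem \ref{th2}. All norms in this step
are taken over $\{d>4\rho\}$, unless indicated otherwise. By
\eqref{sig}, \eqref{rate} and Lemma \ref{ell}:
$$\|\sigma\|_{L^2}\leq Ch^{6/5},\qquad
\|\nabla^3\bar y\|_{L^2}\leq C(\Lambda+h\ell^{-2})\leq Ch^{-2/5}.$$
Let $q>2$ and $1/q+1/q'=1/2$. Interpolation with \eqref{sig} gives
$\|\sigma\|_{L^q}\leq Ch^{1+2/(5q)}$, while
$\|\Xi^h\|_{L^{q'}}\leq C\Phi_h$ by the Sobolev embedding. Hence:
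$$\mathcal F_h\leq Ch^{\gamma-\frac75+\frac2{5q}},$$
which tends to $0$ when $q$ is close to $2$.

To prove (ii), let $Z$ be the radial solution of
$\Delta Z=\delta_0-\varrho$ supported in the unit disc. Then:
$$\nabla y^h-\nabla\bar y=Z(\cdot/\ell)*\nabla\Delta y^h.$$
Convolution with $Z(\cdot/\ell)$ and with its first and second derivatives
has norm on $L^2$ at most $C\ell^2$, $C\ell$ and $C$, respectively; the last
bound holds because the Fourier multiplier is bounded. Lemma \ref{ell}
thus gives $\|\nabla y^h-\nabla\bar y\|_{L^2}\leq C(\ell^2\Lambda+h)$.
Adding $\sigma$ and the layer $\{d\leq4\rho\}$, we obtain:
$$\|\nabla y^h-\tilde R^h_{tan}\|_{L^2(U)}\leq C\big(\ell^2\Lambda+h+\ell\rho^{1/2}\big)\leq Ch^{4/5}.$$
Now (ii) follows from \eqref{Phi}.
\end{proof}

\section{Variations along the Gauss map}

Let $\mathcal T$ be the space of pairs $(\mu,X)$, where $\mu\in L^2(I)$,
$X=X^0(t)+sX^1(t)$ with $X^0,X^1\in W^{1,2}(I,\R^2)$, and $\mu,X^0,X^1$ have
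compact support in $I$. For such a pair put:
$$K=(m\cdot X^1)\,e_1\otimes\nabla t+\mu\Pi,$$
\begin{equation}\label{E}
\cE(\mu,X)=\int_U\cM:K+(\Pi\cM-w\,\Id):\nabla X
-K_{ij}\,\mathring M_j\cdot(R_i\times n)-(\Pi X)_j\,\mathring N_j\cdot n.
\end{equation}
The functional $\cE$ is linear, and continuous with respect to
$(\mu,X^0,X^1)\in L^2\times W^{1,2}\times W^{1,2}$. The aim of this section is:

\begin{proposition}\label{key}
If $(\mu,X)\in\mathcal T$ and $X\cdot\nu=0$ on $\Sigma$, then $\cE(\mu,X)=0$.
\end{proposition}

We first treat pairs generated by smooth functions of the normal.

\begin{lemma}\label{gauss}
Let $I'\Subset I$ be an open interval and $\be\in\R^3$. Let
$a,b,\lambda\in\mathcal C^\infty(\R^3)$ be such that $\nabla a$, $\nabla b$
and $\lambda$ vanish near the points $n(t)$, $t\in\partial I'$. For
$t\in I'$ define:
\begin{equation}\label{pair}
\begin{split}
&A^0=(\nabla y)^T\nabla a(n),\qquad A^1=(\nabla y)^T\nabla b(n),\\
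&X=A^0+(y\cdot\be)A^1,\qquad\mu=\lambda(n)+(\partial_2y\cdot\be)(m\cdot A^1),
\end{split}
\end{equation}
and extend $(\mu,X)$ by zero. Then, with $C$ independent of all these choices:
\begin{equation}\label{ineq}
|\cE(\mu,X)|\leq C\int_\Sigma|X\cdot\nu|.
\end{equation}
\end{lemma}
\begin{proof}
{\bf 1.} We omit the index $h$ in
$\tilde R,\tilde n,\vartheta,\Psi,\Theta$. On $U'=\{t\in I'\}$ define:
\begin{equation*}
\begin{split}
&\alpha=\be\,\dd\big(b(\tilde n)\big)+\lambda(\tilde n)\,\dd\tilde n,
\qquad\beta^h=\tilde n\times\alpha,\\
&Y=\nabla a(\tilde n)+(y^h\cdot\be)\nabla b(\tilde n),\qquad X^h_i=\tilde R_i\cdot Y.
\end{split}
\end{equation*}
As $\tilde n\to n$ uniformly, these fields vanish in a fixed neighbourhood
of the extreme rulings of $U'$, and we extend them by zero. In all the
integrals below we may therefore multiply $\Psi$ and $\Theta$ by a fixed
Lipschitz cut-off, which vanishes outside $U'$. The products belong to
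$W^{1,4}_0(U)$, so integration by parts produces no boundary terms.

By Lemma \ref{frame} (i), $\beta^h$ and $\nabla X^h$ are uniformly bounded,
$X^h\to X$ uniformly and in $W^{1,2}$, and $\beta^h$ converges in $L^2$. To
identify its limit, note that $\nabla(b(n))=-(m\cdot A^1)\nabla t$ and
$(\nabla y)^T\be=\partial_s(y\cdot\be)\,e_1+(\partial_2y\cdot\be)\,m$. Hence
$-\tilde R_i\cdot\alpha_j\to K_{ij}$, that is:
\begin{equation}\label{betalim}
\beta^h_j\to K_{ij}\,R_i\times n\quad\mbox{in }L^2(U).
\end{equation}

By Lemma \ref{frame} and \eqref{potbd}, integrals of the following three
types are $o(1)$:
\begin{itemize}
\item[(N1)] those bounded by
$C\int_U(|\Psi|+|\nabla\Psi|)\,|\nabla y^h-\tilde R_{tan}|$;
\item[(N2)] those in Lemma \ref{frame} (iii), also with an additional
factor $\partial_jy^h$ when $\Xi^h$ comes from $\Psi$, since this factor can
be replaced by $\tilde R_j$ at a cost of type (N1);
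\item[(N3)] those bounded by $C\int_U|M^h-\mathring M^h|\,|\vartheta|$.
\end{itemize}
With $\tilde\kappa_i=\tilde n\cdot\dd\tilde R_i$, the structure equations
of the frame read:
\begin{equation}\label{str}
\dd\tilde R_i=\epsilon_{ik}\vartheta\tilde R_k+\tilde\kappa_i\tilde n,\qquad
\dd\tilde n=-\tilde\kappa_i\tilde R_i,\qquad
\dd\vartheta=-\tilde\kappa_1\wedge\tilde\kappa_2.
\end{equation}
The only term that we will not estimate is:
$$\mathcal Z_h=\int_{U'}(\Psi\cdot\tilde n)\;\dd\big(b(\tilde n)\big)\wedge\dd(y^h\cdot\be).$$

\medskip

{\bf 2.} We begin with the moments. By \eqref{stressf}:
\begin{equation*}
\int_U(M^h_j-\mathring M^h_j)\cdot\beta^h_j
=\int_U\beta^h\wedge\dd\Theta-\int_U(\Psi\cdot\tilde n)\,\alpha\wedge\dd y^h
+\int_U(\Psi\cdot\alpha)\wedge(\tilde n\cdot\dd y^h).
\end{equation*}
The last integral is of type (N1), because
$\tilde n\cdot\partial_jy^h=\tilde n\cdot(\partial_jy^h-\tilde R_j)$. The
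middle integral equals:
$$\mathcal Z_h+\int_{U'}(\Psi\cdot\tilde n)\,\lambda(\tilde n)\,\dd(\tilde n\cdot\dd y^h),$$
and here the second summand is of type (N1) after integration by parts.

The form $\beta^h$ is the pull-back by $\tilde n$ of a smooth
$\R^3$-valued one-form on the unit sphere. The pull-back of the area form is
$\tilde\kappa_1\wedge\tilde\kappa_2$. So \eqref{str} gives
$\dd\beta^h=-J(\tilde n)\,\dd\vartheta$ in $U'$, for a smooth map $J$ which
vanishes near $n(t)$, $t\in\partial I'$. Consequently:
$$\int_U\beta^h\wedge\dd\Theta=\int_U\Theta\cdot\dd\beta^h
=\int_{U'}\dd\big(\Theta\cdot J(\tilde n)\big)\wedge\vartheta.$$
Expressing $\dd\Theta$ through \eqref{stressf}, we obtain a sum of terms of
types (N2) and (N3). Therefore:
\begin{equation}\label{one}
\int_U(M^h_j-\mathring M^h_j)\cdot\beta^h_j=-\mathcal Z_h+o(1).
\end{equation}

\medskip

{\bf 3.} We turn to the forces. Replacing $\partial_iy^h$ by $\tilde R_i$,
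at a cost of type (N1), and using \eqref{stressf}, we get:
$$\int_U(N^h_j-\mathring N_j)\cdot\partial_iy^h\,\partial_jX^h_i
=\int_U(\Psi\cdot\dd\tilde R_i)\wedge\dd X_i^h+o(1).$$
The tangential part of $\dd\tilde R_i$ in \eqref{str} contributes terms of
type (N2). For the normal part, \eqref{str} yields:
$$\tilde\kappa_i\wedge\dd X^h_i=\epsilon_{ik}X^h_k\,\tilde\kappa_i\wedge\vartheta-\dd\tilde n\wedge\dd Y.$$
The first summand again contributes a term of type (N2). Since
$\nabla^2a$ and $\nabla^2b$ are symmetric:
$$\dd\tilde n\wedge\dd Y=\dd\big(b(\tilde n)\big)\wedge\dd(y^h\cdot\be).$$
We conclude that:
\begin{equation}\label{two}
\int_U(N^h_j-\mathring N_j)\cdot\partial_iy^h\,\partial_jX^h_i=-\mathcal Z_h+o(1).
\end{equation}

\medskip

{\bf 4.} Apply \eqref{esh} with $X^h$, insert \eqref{two}, and add
\eqref{one}. The terms $\mathcal Z_h$ cancel, leaving:
\begin{equation*}
\begin{split}
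\int_U(M^h_j-\mathring M^h_j)\cdot\beta^h_j
&+\big(B^h_{ij}-w^h\delta_{ij}+\mathring N_j\cdot\partial_iy^h\big)\partial_jX^h_i
-X_i^h\,f\cdot\partial_iy^h\\
&=-\int_\Sigma w^hX^h\cdot\nu+o(1).
\end{split}
\end{equation*}
We pass to the limit on the left by Lemma \ref{limits}, \eqref{betalim} and
the strong convergence of $\nabla X^h$. By \eqref{part}:
$$\int_U\mathring N_j\cdot R_i\,\partial_jX_i-X_i\,f\cdot R_i=-\int_U(\Pi X)_j\,\mathring N_j\cdot n,$$
so the limit is $\cE(\mu,X)$. As $|w^h|\leq C$ on $\Sigma$, \eqref{ineq}
follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Using a partition of unity in $t$, we may assume that $(\mu,X)$ is supported
in a short interval $I'$ around some $t_0$. Choose an orthonormal basis
$\be_1,\be_2,\be_3$ with $\be_3=n(t_0)$ and $\be_1$ parallel to
$\partial_sy(t_0)$. Then $\be_2$ is parallel to $\frac{\dd n}{\dd t}(t_0)$.
Write $q_i$ for the coordinate in the direction $\be_i$, and take
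$\be=\be_1$. If $I'$ is short, the following hold on $\bar I'$:
\begin{itemize}
\item $t\mapsto q_2(n(t))$ is bi-Lipschitz;
\item the vectors $(\nabla y)^T\be_1$, $(\nabla y)^T\be_2$ form a basis of $\R^2$;
\item $\partial_s(y\cdot\be)$ does not vanish.
\end{itemize}
By the last property, $X=A^0(t)+(y\cdot\be)A^1(t)$ for some
$A^0,A^1\in W^{1,2}$ with compact support in $I'$.

Write $A^0=c_i(t)(\nabla y)^T\be_i$, and consider $a=a_0(q_2)+a_1(q_2)q_1$.
Its gradient is:
$$\nabla a=a_1\be_1+(a_0'+a_1'q_1)\be_2.$$
Let $a_1$ and $a_0'$ be smooth and compactly supported in $q_2(n(I'))$. We
first choose $a_1$ so that $a_1(q_2(n))$ is close to $c_1$ in $W^{1,2}(I')$.
We then choose $a_0'$ so that $a_0'(q_2(n))$ is close to
$c_2-a_1'(q_2(n))\,q_1(n)$ in $W^{1,2}(I')$. In this way
$(\nabla y)^T\nabla a(n)$ approximates $A^0$. We choose $b$ for $A^1$ in
the same manner. Finally, we choose $\lambda=\lambda(q_2)$ so that the last
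expression in \eqref{pair} approximates $\mu$ in $L^2$.

Thus $(\mu,X)$ is a limit of pairs of the form \eqref{pair}. Both sides of
\eqref{ineq} pass to the limit, and the right hand side becomes $0$.
\end{proof}

\section{Derivation of the Euler-Lagrange equation \eqref{EL}}\label{secEL}

Theorem \ref{th1} (i) is contained in Lemma \ref{limits}. We now prove the
assertions (ii) and (iii) in both theorems. We assume $\partial_t\phi>0$;
the other case differs only by a sign in Step 1.

For $l=0,1$ there is a unique field $Z^l:U\to\R^2$ which is affine in $s$
and satisfies:
$$m\cdot Z^l=s^l\ \mbox{ in }U,\qquad Z^l\cdot\nu=0\ \mbox{ on }\Sigma.$$
Indeed, its values at the two ends of a ruling must be
$s^l\nu^\perp/(m\cdot\nu^\perp)$, and the denominator is nonzero by
transversality. The coefficients of $Z^l$ are Lipschitz in $t$.

\medskip

{\bf 1.} We prove (ii). Apply Proposition \ref{key} with $\mu=0$ and
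$X=\varphi(t)Z^l$, where $\varphi\in\mathcal C_c^\infty(I)$. The fields
$\Pi,\mathring N,\mathring M$ are bounded, so the terms of \eqref{E} which
do not contain $\varphi'$ are at most $C\|\varphi\|_{L^1}$. Since
$\Pi=\nabla t\otimes m$:
$$(\Pi\cM-w\,\Id):(Z^l\otimes\nabla t)=w\,Z^l\cdot\nabla t
=\frac{\cQ_2(m\otimes m)}{24}\,\frac{s^l}{(\partial_t\phi)^3}.$$
The Jacobian of the chart is $\partial_t\phi$, and $\cQ_2(m\otimes m)$ is
Lipschitz and bounded away from $0$. It follows that, after a change on a
null set:
\begin{equation}\label{mom}
t\mapsto\int_{s_-(t)}^{s_+(t)}\frac{s^l~\dd s}{(\phi_0'(t)+s\phi_1'(t))^2}
\quad\mbox{is Lipschitz, for }l=0,1.
\end{equation}
Let $c\leq\partial_t\phi\leq C$ and $v(t)=(\phi_0'(t),\phi_1'(t))$. The two
functions in \eqref{mom} are the components of $-\nabla F_t(v(t))$, where:
$$F_t(v)=\int_{s_-(t)}^{s_+(t)}\frac{\dd s}{v_0+sv_1}.$$
The function $F_t$ is uniformly convex on the convex set of those $v$ for
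which $c/2\leq v_0+sv_1\leq2C$ on $[s_-(t),s_+(t)]$. This set contains
$v(t')$ for almost every $t'$ near $t$. Hence, for almost all close $t,t'$:
\begin{equation*}
\begin{split}
|v(t)-v(t')|&\leq C\big|\nabla F_t(v(t))-\nabla F_t(v(t'))\big|\\
&\leq C\big|\nabla F_t(v(t))-\nabla F_{t'}(v(t'))\big|+C|t-t'|\leq C|t-t'|.
\end{split}
\end{equation*}
So the chart is of class $\mathcal C^{1,1}$, and
$\Pi=m\otimes m/\partial_t\phi$ is Lipschitz. As $\nabla^2y=\Pi n$, this
proves (ii).

\medskip

{\bf 2.} Let $V$ be an admissible bending. Then
$\partial_jV=\omega\times R_j$ with:
$$\omega=(n\cdot\partial_2V)R_1-(n\cdot\partial_1V)R_2+(R_2\cdot\partial_1V)n\in W^{1,1}(\Omega,\R^3).$$
By Lemma \ref{bend}, $\omega\in W^{1,2}(\Omega)$ and
$P=n\cdot\nabla^2V=\nabla^2\xi$ in $U$, for some $\xi\in W^{2,2}(U)$ with
$\partial_s^2\xi=P\tau\cdot\tau=0$. In view of Step 1:
$$\xi=\xi_0(t)+s\xi_1(t),\qquad\xi_0,\xi_1\in W^{2,2}(I).$$
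Near each extreme ruling, $\xi$ is an affine function of $x'$. Choose a
smooth $\zeta(t)$ which equals the constant $\partial_2\xi$ near each end
of $I$, and put:
$$\mu=\zeta',\qquad X=(\xi_0'-\zeta\phi_0')Z^0+(\xi_1'-\zeta\phi_1')Z^1.$$
Then $(\mu,X)\in\mathcal T$, $X\cdot\nu=0$ on $\Sigma$, and
$m\cdot X=\partial_t\xi-\zeta\partial_t\phi$. Consequently:
$$\nabla\xi=\xi_1e_1+\partial_t\xi\,\nabla t=(\xi_1e_1+\zeta m)+\Pi X.$$
The gradient of the bracket is
$\big((\xi_1'-\zeta\phi_1')e_1+\zeta'm\big)\otimes\nabla t=K$. Thus:
\begin{equation}\label{dec}
P=K+\nabla(\Pi X).
\end{equation}

\medskip

{\bf 3.} The field $\Pi$ is symmetric and curl-free, so
$\cM_{ij}\partial_j\Pi_{ik}=\partial_kw$. Since $X\cdot\nu=0$, integration
by parts in \eqref{dec} gives:
\begin{equation}\label{el1}
\int_\Omega\cM:P=\int_U\cM:K+(\Pi\cM-w\,\Id):\nabla X.
\end{equation}

To compute the work of the load, put $\omega_X=(\Pi X)_i\,R_i\times n$,
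extended by zero outside $U$. The vectors $(\Pi X)_iR_i$ and $\partial_jn$
are both parallel to $R_{tan}m$, and $\partial_jR_i$ is parallel to $n$.
Hence $\partial_j\omega_X=\partial_j(\Pi X)_i\,R_i\times n$, and by
\eqref{dec}:
$$\partial_j\omega=K_{ij}\,R_i\times n+\partial_j\omega_X.$$
The fields $V,\omega,\omega_X$ vanish near $\Gamma$. Using \eqref{part} we obtain:
\begin{equation}\label{el2}
\begin{split}
\int_\Omega f\cdot V&=\int_\Omega\omega\cdot(R_j\times\mathring N_j)
=\int_\Omega\mathring M_j\cdot\partial_j\omega\\
&=\int_UK_{ij}\,\mathring M_j\cdot(R_i\times n)+\omega_X\cdot(R_j\times\mathring N_j)\\
&=\int_UK_{ij}\,\mathring M_j\cdot(R_i\times n)+(\Pi X)_j\,\mathring N_j\cdot n.
\end{split}
\end{equation}
The difference of \eqref{el1} and \eqref{el2} is $\cE(\mu,X)$, which vanishes
by Proposition \ref{key}. This is \eqref{EL}, and the proofs of Theorems
\ref{th1} and \ref{th2} are complete.\qed

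\end{document}
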